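# Exact high-temperature asymptotics for directed polymers on recurrent graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kajino, Konishi and Nakashima proved that, on graphs with two-sided sub-Gaussian heat kernel bounds and spectral dimension $d_s<2$, the gap between the annealed and quenched free energies is of order $\beta^{4/(2-d_s)}$. We determine its exact asymptotics, using only volume growth and the upper heat kernel bound. The answer is the infimum of a continuum free energy over all scaling limits of the graph. The sharp asymptotics conjectured by these authors fail in general, but hold along every convergent sequence of scales on linearly repetitive graphs, including the Sierpiński gasket. We also obtain a three-term expansion on $\mathbb Z$ and treat general graphs with $d_s=2$.

## 1. Introduction

### 1.1 Setting

Let $G=(V,E)$ be an infinite connected graph of bounded degree with root $o$. Its symmetric edge weights $\mu_{xy}$ are bounded above and away from zero. Put $\mu_x=\sum_y\mu_{xy}$. Let $S$ be the walk with transition matrix $P(x,y)=\mu_{xy}/\mu_x$, law $\mathbf P_x$ and $n$-step probabilities $P_n$. The kernel $h_n(x,y)=P_n(x,y)/\mu_y$ is symmetric.

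Fix $d_f>0$ and $d_w>1$, and write
$$\alpha=d_f/d_w,\qquad d_s=2\alpha,\qquad r_n=n^{1/d_w},\qquad \nu=\frac4{2-d_s}\quad(\text{when }d_s<2).$$
We consider the following hypotheses, with constants uniform in $x,y$.

- **(V)** $|B(x,r)|\asymp r^{d_f}$ for $r\ge1$.
- **(D)** $P_n(x,y)\le Cn^{-\alpha}$.
- **(U)** $P_n(x,y)\le Cn^{-\alpha}\exp\{-c(d(x,y)/r_n)^{d_w/(d_w-1)}\}$.
- **(L)** $(P_n+P_{n+1})(x,y)\ge cn^{-\alpha}\exp\{-C(d(x,y)/r_n)^{d_w/(d_w-1)}\}$ for $d(x,y)\le n$.

Let $\omega(t,x)$ be i.i.d. with mean $0$, variance $1$ and $\lambda(\beta)=\log\mathbb Ee^{\beta\omega}<\infty$ for all $\beta$. Set $\xi=e^{\beta\omega-\lambda(\beta)}$ and
$$W_n(x)=\mathbf E_x\prod_{t=1}^n\xi(t,S_t),\qquad F_n(x)=\mathbb E\log W_n(x),\qquad f(\beta)=\limsup_{n\to\infty}\frac{-F_n(o)}n .$$
By Jensen's inequality, $F_n(x)$ is nonpositive and nonincreasing in $n$. Under (V) the limsup is a limit, and $f$ is the annealed minus the quenched free energy [KKN, Proposition 1.1]. A superscript $\mathrm g$ indicates Gaussian disorder. Throughout, $\beta>0$ is small.

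### 1.2 Previous results

For $d_s<2$, Kajino, Konishi and Nakashima [KKN, Theorem 1.3] proved
$$f(\beta)\ge c\beta^\nu\ \text{ under (V), (U)},\qquad f(\beta)\le C\beta^\nu\ \text{ under (V), (U), (L)}.\tag{1}$$
Cosco, Seroussi and Zeitouni [CoSZ] obtained the first bound independently under similar hypotheses, and left the case $d_s=2$ open.

Two conjectures are made in [KKN, §1.3] for walks satisfying a local limit theorem in the sense of [CH]. The first is that $W_{TN}(o)$, at $\beta=N^{-1/\nu}$, converges in law to a continuum partition function $\mathcal Z_T$. The second is that
$$\lim_{\beta\to0}\beta^{-\nu}f(\beta)=-\lim_{T\to\infty}T^{-1}\mathbb E\log\mathcal Z_T.\tag{2}$$

To my knowledge, (1) has not been sharpened on general graphs or on fractal graphs. More is known on lattices.

- On $\mathbb Z$, after [La, AY], Nakashima [Na] proved $f(\beta)=(1+o(1))\beta^4/6$.
- On $\mathbb Z^2$, Berger and Lacoin [BL] proved $\beta^2\log f(\beta)\to-\pi$. Berger, Caravenna and Turchi [BCT] and Berger and Nakajima [BN] then determined $f$ up to constants.

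### 1.3 Scaling limits

To allow any parity behaviour we work on $\hat V=V\times\mathbb Z_2$. For $a=(x,i)$, $a'=(y,j)$ and $t>0$, put
$$q^N_t(a,a')=N^\alpha h_m(x,y),\qquad \rho^N(\{a\})=\tfrac12N^{-\alpha}\mu_x^2,$$
where $m$ is the least integer with $m\ge tN$ and $m\equiv i+j\pmod 2$.

Let $\mathcal X=(X,o_X,\rho,q)$ consist of a proper metric space, a point, a Radon measure and a continuous function $q$ on $(0,\infty)\times X^2$. Given $x_k\in V$ and $N_k\to\infty$, write $(G,x_k,N_k)\to\mathcal X$ if there are maps $\iota_k:\hat V\to X$ with the following properties.

- **(S1)** $\iota_k(x_k,0)\to o_X$. For each $R$, the images of $B(x_k,Rr_{N_k})\times\mathbb Z_2$ lie in a fixed compact set.
- **(S2)** The image of $\rho^{N_k}$ converges vaguely to $\rho$.
- **(S3)** $q_t^{N_k}(a,a')-q_t(\iota_ka,\iota_ka')\to0$, uniformly when $(t,\iota_ka,\iota_ka')$ stays in a compact set.

This is a two-point local limit theorem. Let $\mathcal W$ be white noise with intensity $dt\otimes\rho$. For $b>0$, with $(t_0,a_0)=(0,o_X)$, define
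$$\mathcal Z_T=1+\sum_{j\ge1}b^j\int_{0<t_1<\dots<t_j<T}\int_{X^j}\prod_{i=1}^jq_{t_i-t_{i-1}}(a_{i-1},a_i)\,\mathcal W(dt_i,da_i).\tag{3}$$
This is the usual series for the total mass of the solution of the stochastic heat equation.

Call $G$ *linearly repetitive* if every ball $B(x,r)$, $r\ge1$, is isomorphic as a rooted weighted graph to a ball $B(x',r)$ with $d(o,x')\le Cr$.

### 1.4 New results

**Theorem A.** Assume (V), (U) and $d_s<2$.

(a) For $n\ge3\beta^{-\nu}$,
$$\Big|f(\beta)+\frac1n\sup_xF_n(x)\Big|\le C\beta^\nu\Big(\sqrt{\frac{\log(n\beta^\nu)}{n\beta^\nu}}+\beta\Big).$$

In (b)–(d), let $N_k\to\infty$ and $\beta_kN_k^{1/\nu}\to b\in(0,\infty)$.

(b) For any $x_k\in V$, the sequence $(G,x_k,N_k)$ has a convergent subsequence. If $(G,x_k,N_k)\to\mathcal X$, then $W_{\lfloor TN_k\rfloor}(x_k)$ at $\beta_k$ converges in law to $\mathcal Z_T$. Moreover,
$$\mathfrak f_{\mathcal X}(b):=-\lim_{T\to\infty}T^{-1}\mathbb E\log\mathcal Z_T$$
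exists and lies in $[cb^\nu,Cb^\nu]$.

(c) We have
$$\liminf_{k\to\infty}N_kf(\beta_k)=\inf_{\mathcal X}\mathfrak f_{\mathcal X}(b),$$
where $\mathcal X$ ranges over all subsequential limits of $(G,x_k,N_k)$, with arbitrary base points $x_k$.

(d) If also (L) holds, $G$ is linearly repetitive and $(G,o,N_k)\to\mathcal X$, then $N_kf(\beta_k)\to\mathfrak f_{\mathcal X}(b)$.

Since (c) applies to every sequence, it identifies every limit point of $\beta^{-\nu}f(\beta)$.

**Theorem B.** (a) For simple random walk on the Sierpiński gasket graph, where $\nu=2\log5/\log(5/3)$,
$$f(\beta)=\beta^\nu\big(\Phi(\log\beta)+o(1)\big).$$
The function $\Phi$ is continuous, positive, periodic with period $\frac12\log\frac53$, and independent of the law of $\omega$. The number $b^\nu\Phi(\log b)$ is the continuum free energy $\mathfrak f(b)$ of
$$\partial_t\mathcal Z=\mathcal L\mathcal Z+\sqrt{2/3}\;b\,\mathcal Z\dot{\mathcal W}$$
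on the unbounded gasket. Here $\mathcal L$ generates the limit of $2^{-k}S_{\lfloor5^kt\rfloor}$, and the noise is white with respect to the Hausdorff measure $\mathcal H$ that gives the unit triangle mass $1$.

(b) Conjecture (2) is false in general. There are weights on $\mathbb Z$ satisfying (V), (U), (L) and the local limit theorem for which the right side of (2) is $2/9$, while $\limsup_{\beta\to0}\beta^{-4}f(\beta)\le1/6$.

I do not determine whether $\Phi$ is constant.

Next put
$$\tilde\beta=\sqrt{\lambda(2\beta)-2\lambda(\beta)},\qquad\varepsilon(\beta)=\beta^3\sum_{1\le t\le\beta^{-\nu}}t^{-d_s}.$$
The quantity $\varepsilon(\beta)$ is always $O(\beta)$. It is $O(\beta^3)$ if $d_s>1$, and $O(\beta^3\log\frac1\beta)$ if $d_s=1$.

**Theorem C.** (a) Assume only (D), with $d_s<2$. Then
$$f(\beta)\le C\beta^\nu,\qquad|f(\beta)-f^{\rm g}(\tilde\beta)|\le C\beta^\nu\varepsilon(\beta).$$

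(b) For simple random walk on $\mathbb Z$, with $\kappa_3,\kappa_4$ the third and fourth cumulants of $\omega$,
$$f(\beta)=\frac{\beta^4}6+\frac{\kappa_3}3\beta^5+\frac{6\kappa_3^2+7\kappa_4-6}{36}\beta^6+O\Big(\beta^7\log\frac1\beta\Big).$$

Finally, let $\mathcal R_n(x)=\sum_{t=1}^n\sum_yP_t(x,y)^2$ and
$$\chi_-=\liminf_n\inf_x\frac{\mathcal R_n(x)}{\log n},\qquad\chi_+=\limsup_n\sup_x\frac{\mathcal R_n(x)}{\log n}.$$

**Theorem D.** Assume (V), (U) and $d_s=2$. Then $0<\chi_-\le\chi_+<\infty$ and
$$-\frac1{\chi_-}\le\liminf_{\beta\to0}\beta^2\log f(\beta)\le\limsup_{\beta\to0}\beta^2\log f(\beta)\le-\frac1{\chi_+}.$$

For simple random walk on $\mathbb Z^2$ this recovers [BL] and is weaker than [BCT, BN]. What is new is the class of graphs.

**Sources of the methods.** We use Chen's Gaussian convexity theorem [Ch], which was applied to polymers by Liu and Xie; see [B+, §3]. Lindeberg comparison with the log-gamma polymer was used to study fluctuations in [KQ, Ra]. The fractional moment iteration comes from [CV, La], and concatenation with time-reversed paths appears in [KKN, §2]. The chaos argument follows [AKQ, CaSZ]. Section 7 adapts the change of measure of [BL].

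## 2. Comparison of disorders

**Lemma 1.** Let the disorder be Gaussian, and let $Z$ be a nonzero finite positive linear combination of products of weights. For $0<\theta<1$,
$$\mathbb EZ^\theta\le e^{\theta(1-\theta)\mathbb E\log Z}(\mathbb EZ)^{\theta^2},\qquad\mathbb E\log Z\ge2\log\mathbb EZ-\tfrac12\log\mathbb EZ^2.$$
If $\mathbb EZ=1$, then also $\mathbb EZ^{-1}\le\mathbb EZ^2$.

*Proof.* Theorem 1 of [Ch] states the following. If $H$ is a convex function of a standard Gaussian vector and $\mathbb Ee^{pH}<\infty$ for all $p>0$, then $p\mapsto p^{-1}\log\mathbb Ee^{pH}$, with value $\mathbb EH$ at $0$, is convex on $\mathbb R$. Apply this to $H=\log Z$ at the triples $(0,\theta,1)$, $(0,1,2)$ and $(-1,1,2)$. ∎

Let $L_n^{(J)}$ count the times in $[1,n]$ at which $J$ independent walks all coincide, and write $L_n=L_n^{(2)}$. For Gaussian disorder, $\mathbb EW_n^2=\mathbf Ee^{\beta^2L_n}$.

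Expanding $\prod_t(1+(e^s-1)\mathbf 1_{\{\text{coincidence at }t\}})$ and using the Markov property gives Khas'minskii's bound. With suprema over starting points,
$$(e^s-1)\sup\mathbf EL_m^{(J)}\le1-\delta\quad\Longrightarrow\quad\sup\mathbf Ee^{sL_n^{(J)}}\le\delta^{-\lceil n/m\rceil}.\tag{4}$$
Under (D), $\mathbf EL_m^{(J)}\le C\sum_{t\le m}t^{-(J-1)\alpha}$. Suppose $\alpha<1$, and take $m$ of order $\sigma^{-\nu}$. For fixed $A$, small $\sigma$, and $s=c\sigma^3/\varepsilon(\sigma)$ with $c$ small, we get
$$\log\mathbf Ee^{A\sigma^2L_n}\le C_A(1+n\sigma^\nu),\qquad\log\mathbf Ee^{4sL_n^{(3)}}\le C(1+n\sigma^\nu).\tag{5}$$

Call a positive weight $\xi$ of mean $1$ and variance $\sigma^2$ *$K$-regular* if
$$\mathbb E\big[|\xi-1|^3(1\vee\xi^{-1})\big]\le K\sigma^3.$$
Our weights have $\sigma^2=e^{\tilde\beta^2}-1$, so $\sigma=\beta+O(\beta^2)$. They are $K$-regular uniformly in small $\beta$, because the integrand is at most $|z|^3e^{4|z|}$ with $z=\log\xi$.

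**Proposition 2.** Fix $K$. Let $\xi,\xi'$ be $K$-regular with the same sufficiently small variance $\sigma^2$. For all $n$ and all starting points:

(i) $F_n^{{\rm g},\,\sigma+C\sigma^2}\le F_n^\xi\le F_n^{{\rm g},\,\sigma-C\sigma^2}$, where the second superscript is the inverse temperature.

If (D) holds with $\alpha<1$, then also:

(ii) $F_n^\xi\ge-C(1+n\sigma^\nu)$;

(iii) $|F_n^\xi-F_n^{\xi'}|\le C\varepsilon(\sigma)(1+n\sigma^\nu)$.

*Proof.* The partition function depends on finitely many weights. As a function of the weight at one space-time site $a$, it has the form
$$W_n=W_n|_{\xi(a)=1}\cdot\big(1+v_a(\xi(a)-1)\big),$$
where $v_a\in[0,1]$ does not depend on $\xi(a)$. Put $\psi_\xi(v)=\mathbb E\log(1+v(\xi-1))$. For $z>-1$,
$$|\log(1+z)-z+z^2/2|\le\frac{|z|^3}{3(1\wedge(1+z))}.$$
Since $1+v(\xi-1)\ge1\wedge\xi$, this gives
$$|\psi_\xi(v)+\sigma^2v^2/2|\le K\sigma^3v^3/3,\qquad0\le v\le1.\tag{6}$$

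The estimate (6) also holds for Gaussian disorder. Hence, for $C$ large, $\psi_\xi$ lies on all of $[0,1]$ between the corresponding functions for Gaussian disorder at $\sigma\pm C\sigma^2$. Replacing the weights one at a time proves (i). Part (ii) follows from (i), Lemma 1 and (5).

For (iii), give each site the law $(1-u)\,\mathrm{Law}(\xi)+u\,\mathrm{Law}(\xi')$. This law is again $K$-regular with variance $\sigma^2$. By (6),
$$\Big|\frac d{du}\mathbb E_u\log W_n\Big|=\Big|\sum_a\mathbb E_u[\psi_{\xi'}(v_a)-\psi_\xi(v_a)]\Big|\le K\sigma^3\sum_a\mathbb E_uv_a^3.$$
The probability that the polymer visits $a$ is
$$\frac{v_a\xi(a)}{1-v_a+v_a\xi(a)}\ge v_a(1\wedge\xi(a)),$$
and $\mathbb E_u(1\wedge\xi(a))^3\ge(1-\sigma)^3\ge1/8$. Therefore $\sum_a\mathbb E_uv_a^3\le8\,\mathbb E_u\langle L_n^{(3)}\rangle$, where $\langle\cdot\rangle$ averages over three independent polymers in the same environment.

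The second and third moments of a weight are at most $e^{C\sigma^2}$. Let $L_n^{ij}$ be the pairwise collision counts and take $s$ as in (5). Two applications of Jensen's inequality give
$$s\,\mathbb E_u\langle L_n^{(3)}\rangle\le\mathbb E_u\log\langle e^{sL_n^{(3)}}\rangle\le\log\mathbf E\exp\Big(sL_n^{(3)}+C\sigma^2\sum_{i<j}L_n^{ij}\Big)-3\,\mathbb E_u\log W_n.$$
By Hölder's inequality with four factors, (5) and (ii), the right side is at most $C(1+n\sigma^\nu)$. Since $\sigma^3/s=C\varepsilon(\sigma)$, integration over $u$ proves (iii). ∎

**Proof of Theorem C.** Part (a) follows from (ii) and (iii), because the Gaussian weight at $\tilde\beta$ has the same variance as $\xi$.

For (b), let $\vartheta=2+\sigma^{-2}$ and $\xi'=(\vartheta-1)/\Gamma_\vartheta$, where $\Gamma_\vartheta$ has the Gamma$(\vartheta,1)$ law. This weight has mean $1$ and variance $\sigma^2$. For fixed $p$ and $\vartheta\to\infty$, we have $\|\Gamma_\vartheta-\vartheta\|_p=O(\sqrt\vartheta)$ and $\|(\Gamma_\vartheta/\vartheta)^{\pm1}\|_p=O(1)$. So $\xi'$ is uniformly regular, by Hölder's inequality.

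Seppäläinen [Se, Theorem 2.6] proved that the sum, over all $2^n$ paths, of the product of the weights $1/\Gamma_\vartheta$ has almost sure exponential growth rate $-\Psi(\vartheta/2)$. Here $\Psi$ is the digamma function.

This convergence also holds in mean, because $n^{-1}\log W_n$ is bounded in $L^2$. Indeed, $\mathbb EW_n=1$ controls its positive part, and $\log W_n\ge\sum_t\mathbf E\log\xi'(t,S_t)$ controls its negative part.

Using $\Psi(x+\frac12)=\log x+\frac1{24x^2}+O(x^{-4})$, we obtain
$$f^{\xi'}=\Psi(\vartheta/2)-\log\frac{\vartheta-1}2=\frac1{6(\vartheta-1)^2}+O(\beta^8).$$
Now $1/(\vartheta-1)=1-e^{-\tilde\beta^2}$. Thus (iii) with $\alpha=1/2$ gives
$$f(\beta)=\tfrac16\big(1-e^{-\tilde\beta^2}\big)^2+O\big(\beta^7\log\tfrac1\beta\big).$$
Substitute $\tilde\beta^2=\beta^2+\kappa_3\beta^3+\frac7{12}\kappa_4\beta^4+O(\beta^5)$. ∎

## 3. Cells

From now on assume (V) and (U). Norms and inner products of functions on $V$ are those of $\ell^2(\mu)$. We use three standard estimates:
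$$\mathbf P_x\Big(\max_{t\le n}d(x,S_t)\ge Rr_n\Big)\le Ce^{-cR},\tag{7}$$
$$\|h_n(x,\cdot)\|^2=h_{2n}(x,x)\asymp n^{-\alpha},\qquad|h_{n+2}-h_n|\le Cn^{-1-\alpha}.\tag{8}$$
For (7), sum (U) over annuli and use the strong Markov property at the exit time [Ba, Lemma 4.21]. The lower bound in (8) follows from (7), (V) and Cauchy–Schwarz. For the last estimate, take $l=\lfloor n/3\rfloor$, write the difference as $\langle h_l(x,\cdot),P^{n-2l}(P^2-1)h_l(y,\cdot)\rangle$, and use the spectral theorem.

The next lemma replaces the lower heat kernel bound.

**Lemma 3.** For every $R\ge1$ and $\epsilon>0$ there is $K(R,\epsilon)$ such that each ball $B(z,Rr_m)$ splits into at most $K(R,\epsilon)$ sets, on each of which
$$\|h_{2m}(x,\cdot)-h_{2m}(x',\cdot)\|\le\epsilon m^{-\alpha/2}.$$

*Proof.* The vectors $w_x=m^{\alpha/2}h_m(x,\cdot)$ have bounded norm. By (U) and (7), there is $R'=R'(R,\epsilon)$ such that, with $B=B(z,R'r_m)$, we have $\|w_x\mathbf 1_{B^c}\|\le\epsilon/8$ for all $x\in B(z,Rr_m)$.

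The operator $P^m\mathbf 1_B$ has squared Hilbert–Schmidt norm $\sum_{y\in B}P_{2m}(y,y)\le C(R')^{d_f}$. It is therefore within $\delta$, in operator norm, of an operator of rank at most $C(R')^{d_f}\delta^{-2}$. Taking $\delta=c\epsilon$, the bounded vectors $P^mw_x=m^{\alpha/2}h_{2m}(x,\cdot)$ lie within $\epsilon/4$ of a subspace of bounded dimension. So boundedly many balls of radius $\epsilon/2$ cover them. ∎

Let $N=4m$ be large. Take a Voronoi partition associated with a maximal $r_N$-separated set, and refine it by Lemma 3 with a small fixed $\epsilon$. We call the resulting sets *cells of scale $N$*. They have three properties.

- **(C1)** Each cell has diameter at most $2r_N$.
- **(C2)** For $R\ge1$, a ball of radius $Rr_N$ meets at most $CR^{d_f}$ cells.
- **(C3)** $P_N(x,y)\ge cN^{-\alpha}$ whenever $x$ and $y$ lie in the same cell.

Property (C2) follows from (V). Property (C3) follows from $h_N(x,y)=\langle h_{2m}(x,\cdot),h_{2m}(y,\cdot)\rangle$, polarization and (8).

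For a probability measure $\pi$ supported in one cell, and a cell $Q$, put
$$W_n(\pi,Q)=\mathbf E_\pi\Big[\prod_{t=1}^n\xi(t,S_t);\,S_n\in Q\Big].$$
Then, for $0<\theta<1$,
$$-nf(\beta)\le\frac1\theta\log\Sigma,\qquad\Sigma:=\sup_\pi\sum_Q\mathbb EW_n(\pi,Q)^\theta.\tag{9}$$
To see this, write
$$W_{(j+1)n}(\delta_o,Q')=\sum_QW_{jn}(\delta_o,Q)\,W_n'(\pi_Q,Q').$$
Here $\pi_Q$ is supported in $Q$ and depends on the disorder up to time $jn$, while $W'$ uses the later disorder. Subadditivity of $w\mapsto w^\theta$ and induction give $\sum_Q\mathbb EW_{jn}(\delta_o,Q)^\theta\le\Sigma^j$. Jensen's inequality then gives (9).

## 4. A finite-size estimate uniform in the temperature

In this section the disorder is Gaussian and $\alpha<1$. Put $N=4\lceil\beta^{-\nu}/4\rceil$. For $n\ge2N$, put $\tau=n/N$ and $e_\tau=\sqrt{\tau\log\tau}$.

**Proposition 4.**

(i) $|nf(\beta)+\sup_xF_n(x)|\le Ce_\tau$.

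(ii) For all $x$ and $n'$,
$$F_{n'}(x)\ge\frac{n'}n\big(F_n(x)-Ce_\tau\big)-C\tau.$$

(iii) Assume (L) and fix $R,\tau_0$. If $\beta\le\beta_0(R,\tau_0)$, $\tau\le\tau_0$ and $d(x,x')\le Rr_N$, then for all $n'$,
$$F_{n'}(x')\ge\frac{n'}n\big(F_n(x)-Ce_\tau\big)-C(R,\tau_0).$$
The constant multiplying $e_\tau$ does not depend on $R$ or $\tau_0$.

*Proof.* We use cells of scale $N$.

*Step 1: two lower bounds.* For $x,y$ in the same cell, let
$$Z(x,y)=\mathbf E_x\Big[\prod_{0<t<N}\xi(t,S_t);\,S_N=y\Big].$$
The first half of the bridge from $x$ to $y$ has density $P_{N/2}(S_{N/2},y)/P_N(x,y)$ with respect to the free walk. This density is bounded, by (U) and (C3). By reversibility, the same holds for the reversed second half. Cauchy–Schwarz and (5) give $\mathbb EZ(x,y)^2\le CP_N(x,y)^2$. Hence Lemma 1 and (C3) give
$$\mathbb E\log Z(x,y)\ge\log(N^{-\alpha}\mu_y)-C.\tag{10}$$

Next, suppose $p=P_\ell(x',Q)>0$. Cauchy–Schwarz gives $\mathbb EW_\ell(\delta_{x'},Q)^2\le p\,(\mathbf Ee^{2\beta^2L_\ell})^{1/2}$. By Lemma 1,
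$$\mathbb E\log W_\ell(\delta_{x'},Q)\ge\tfrac32\log p-C(1+\ell/N).\tag{11}$$

*Step 2: concatenation.* Define
$$Y(Q,Q')=N^{-\alpha}\sum_{y\in Q}\mu_y\,\mathbf E_y\Big[\prod_{t=0}^{n-N}\xi(N+t,S_t);\,S_{n-N}\in Q'\Big],$$
and let $A(Q,Q')=\mathbb E\log Y(Q,Q')\in[-\infty,\infty)$. Time reversal gives $A(Q,Q')=A(Q',Q)$. We claim that, for all $\ell\ge0$ and $m\ge1$,
$$F_{\ell+mn}(x')\ge m\big(A(Q,Q')-C\big)+\tfrac32\log P_\ell(x',Q)-C(1+\ell/N).\tag{12}$$

We may assume the right side is finite. Restrict the walk to lie in $Q$ at times $\ell$ and $\ell+N$, in $Q'$ at times $\ell+n$ and $\ell+n+N$, and so on alternately up to time $\ell+mn$.

For each interval $(\ell+jn,\ell+jn+N)$, the restricted partition function has the form $\sum_{x,y}c_{xy}Z(x,y)$. Here $Z$ is shifted to that interval, and the coefficients $c_{xy}\ge0$ are independent of it. By concavity of the logarithm and (10),
$$\mathbb E\log\sum c_{xy}Z(x,y)\ge\mathbb E\log\sum c_{xy}N^{-\alpha}\mu_y-C.$$
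Make this replacement in each of the $m$ intervals in turn. What remains is $W_\ell(\delta_{x'},Q)$ times $m$ shifted copies of $Y(Q,Q')$ or $Y(Q',Q)$. With (11), this proves (12).

*Step 3: fractional moments.* For $\pi$ supported in a cell, set
$$U(Q,Q')=\mathbf E_\pi\Big[\prod_{t=N}^n\xi(t,S_t);\,S_N\in Q,\,S_n\in Q'\Big],\qquad p(Q,Q')=\mathbb EU(Q,Q').$$
Only finitely many of these are nonzero. Let $u(\pi)=\max_{Q,Q'}\mathbb E\log U(Q,Q')$. By (U), $U(Q,Q')\le CY(Q,Q')$.

Take $\theta=\sqrt{(\log\tau)/\tau}<2/3$. Average over the disorder before time $N$ using Jensen's inequality, and then apply Lemma 1:
$$\sum_{Q'}\mathbb EW_n(\pi,Q')^\theta\le\sum_{Q,Q'}\mathbb EU(Q,Q')^\theta\le e^{\theta(1-\theta)u(\pi)}\sum_{Q,Q'}p(Q,Q')^{\theta^2}.$$
Fix $x$ in the support of $\pi$. By (C2), at most $C(j+1)^{2d_f}\tau^{2\alpha}$ pairs satisfy $d(x,Q)\vee d(x,Q')\in[jr_n,(j+1)r_n)$. Each of them has $p(Q,Q')\le Ce^{-cj}$, by (7) and (C1). The last sum is thus at most $C\tau^{2\alpha}\theta^{-4d_f-2}\le\tau^C$. Therefore
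$$\frac1\theta\log\sum_{Q'}\mathbb EW_n(\pi,Q')^\theta\le(1-\theta)u(\pi)+Ce_\tau.\tag{13}$$

*Step 4: conclusion.* We use $\theta\tau=e_\tau$ and the bound $F_n(x)\ge-C\tau$ of Proposition 2(ii).

Taking $\ell=0$, $m=1$ and $x'\in Q$ in (12) shows that $u(\pi)\le\sup_xF_n(x)+C$. Then (9) and (13) give $-nf\le\sup_xF_n(x)+Ce_\tau$. This is half of (i).

For $\pi=\delta_x$, (13) gives $F_n(x)\le(1-\theta)u(\delta_x)+Ce_\tau$. It follows first that $u(\delta_x)\ge-C\tau$, and then that $u(\delta_x)\ge F_n(x)-Ce_\tau$. Since $\mathbb E\log U\le\log p$, a maximizing pair satisfies
$$A(Q,Q')\ge F_n(x)-Ce_\tau,\qquad P_N(x,Q)\ge e^{-C\tau}.\tag{14}$$
Apply (12) to this pair with $m=\lceil n'/n\rceil$, and use $F_{n'}\ge F_{\ell+mn}$.

- Taking $x'=o$, $\ell=d(o,Q)$ and $n'\to\infty$ gives the other half of (i).
- Taking $x'=x$ and $\ell=N$ gives (ii).
- For (iii), note that (14), (U) and (7) imply $|Q|\ge ce^{-C\tau}N^\alpha$ and $d(x,Q)\le C\tau r_N$. For small $\beta$, all of $Q$ is within distance $N$ of $x'$. By (L), $P_\ell(x',Q)\ge c(R,\tau_0)$ for some $\ell\in\{N,N+1\}$. Use this $\ell$. ∎

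Theorem A(a) follows from Proposition 4(i) at $\tilde\beta$ and Proposition 2(iii).

## 5. Proof of Theorem A(b)–(d)

### 5.1 Compactness

For $a=(x,i)$ and $a'=(x',i')$, define a metric on $\hat V$ by
$$D_N(a,a')=\frac{d(x,x')}{r_N}+\mathbf 1_{i\ne i'}+\sum_{l\ge1}2^{-l}\Big(1\wedge\sup_{t\ge1/l,\ a''}|q_t^N(a,a'')-q_t^N(a',a'')|\Big).$$
Fix $l$, and for large $N$ let $m_0=\lfloor N/(4l)\rfloor$. For $m\ge N/l$, Cauchy–Schwarz and (8) give
$$|h_m(x,y)-h_m(x',y)|\le Cm_0^{-\alpha/2}\|h_{2m_0}(x,\cdot)-h_{2m_0}(x',\cdot)\|.$$
By Lemma 3 and (V), the $D_N$-balls of any fixed radius are therefore totally bounded, uniformly in $N$ and in the centre.

By Gromov's compactness theorem [Gr, §6], a subsequence of the pointed spaces $(\hat V,D_{N_k},(x_k,0))$ embeds isometrically in one proper metric space $X$. The base points converge, and the images converge locally to a closed set. This gives (S1). By (V), a further subsequence satisfies (S2).

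For $t\ge1/l$, the symmetric kernels $q^N$ are uniformly bounded and uniformly Lipschitz for $D_N$. By (8), they also satisfy $|q_t^N-q_{t'}^N|\le C_l(|t-t'|+1/N)$. The Arzelà–Ascoli theorem, followed by Tietze extension from the limit set, gives (S3) along a further subsequence.

### 5.2 Convergence at fixed time

Suppose $(G,x_k,N_k)\to\mathcal X$, and let $n=\lfloor TN_k\rfloor$. Put $\eta(s,y)=N_k^{-\alpha}\mu_y(\xi(s,y)-1)$. With $(s_0,y_0)=(0,x_k)$ and $a_i=(y_i,s_i\bmod2)$, we have the orthogonal expansion
$$W_n(x_k)=1+\sum_{j\ge1}\ \sum_{0<s_1<\dots<s_j\le n}\ \sum_{y_1,\dots,y_j}\ \prod_{i=1}^jq^{N_k}_{(s_i-s_{i-1})/N_k}(a_{i-1},a_i)\,\eta(s_i,y_i).$$

The variance of $\eta(s,y)$ is
$$\sigma^2N_k^{1-\alpha}\cdot\frac2{N_k}\,\rho^{N_k}(\{(y,s\bmod2)\}),$$
and $\sigma^2N_k^{1-\alpha}\to b^2$. Each point of $\hat V$ occurs at every second time. So (S2) and Lyapunov's central limit theorem give
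$$\sum_{s,y}\varphi\big(s/N_k,\iota_k(y,s\bmod 2)\big)\eta(s,y)\ \Rightarrow\ b\,\mathcal W(\varphi),\tag{15}$$
jointly for finitely many $\varphi\in C_c((0,\infty)\times X)$.

Since $P_s(x,y)^2\le Cs^{-\alpha}P_s(x,y)$, the terms with given times $s_1,\dots,s_j$ have total squared $L^2$ norm at most $\prod_iC\sigma^2(s_i-s_{i-1})^{-\alpha}$. Hence the term of order $j$ has squared norm at most
$$C^j\int_{0<t_1<\dots<t_j<T}\prod_i(t_i-t_{i-1})^{-\alpha}\,dt\le\frac{C_T^j}{\Gamma(1+j(1-\alpha))},$$
which is summable in $j$.

The same integral shows that, for fixed $j$, the terms with a time gap below $\delta N_k$, or with $s_j>(T-\delta)N_k$, are negligible as $\delta\to0$. By (7), so are the terms with some $y_i\notin B(x_k,Rr_{N_k})$ as $R\to\infty$. These estimates are uniform in large $k$.

By (S1), at an arbitrarily small cost in $L^2$ we may therefore keep finitely many orders, and multiply each kernel by a continuous cutoff compactly supported in $\{0<t_1<\dots<t_j<T\}\times X^j$. By (S2) and (S3), the norms of the cut-off terms converge to those of the corresponding terms of (3). In particular, (3) converges in $L^2$.

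Each cut-off limiting kernel is a uniform limit of linear combinations of products $\prod_i\varphi_i(t_i,a_i)$, where the $\varphi_i$ are continuous, have disjoint ordered time supports, and vanish outside a fixed compact set. For such a product, the multilinear sum factorizes into sums of the form (15). This proves $W_n(x_k)\Rightarrow\mathcal Z_T$.

For Gaussian disorder, Lemma 1 and (5) give
$$\mathbb EW_n(x)^{-1}\le\mathbb EW_n(x)^2\le C_T.\tag{16}$$
So $\log W_n(x_k)$ is uniformly integrable, $\mathcal Z_T>0$ almost surely, and
$$-F_n(x_k)/T\longrightarrow g_{\mathcal X}(T):=-T^{-1}\mathbb E\log\mathcal Z_T.\tag{17}$$

### 5.3 Exchange of limits

By Theorem C(a) and $\tilde\beta/\beta\to1$, we may assume that the disorder is Gaussian. In Proposition 4, the choice $n=\lfloor TN_k\rfloor$ gives $\tau\to Tb^\nu$. Below, $T$ is large, and $\delta(T)$ denotes a quantity $C_b\sqrt{(\log T)/T}$ whose constant may change between occurrences.

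*Existence of $\mathfrak f_{\mathcal X}$.* Proposition 4(ii) and (17) give
$$g_{\mathcal X}(T')\le g_{\mathcal X}(T)+\delta(T)+C_T/T'.$$
Let $T'\to\infty$, and then $T\to\infty$. This shows that the limit exists and that
$$\mathfrak f_{\mathcal X}(b)\le g_{\mathcal X}(T)+\delta(T).\tag{18}$$

Along any subsequence converging to $\mathcal X$, Proposition 4(i) and (17) give $\limsup N_kf(\beta_k)\le g_{\mathcal X}(T)+\delta(T)$. Hence, along that subsequence,
$$\limsup N_kf(\beta_k)\le\mathfrak f_{\mathcal X}(b).\tag{19}$$
The lower bound on $\mathfrak f_{\mathcal X}$ follows from (19) and the first bound in (1). The upper bound follows from Proposition 2(ii). This completes (b).

*Part (c).* One inequality is (19). For the other, fix $T$ and pass to a subsequence attaining the liminf. Choose $x_k$ with $F_n(x_k)\ge\sup_xF_n(x)-1$, and extract a limit $\mathcal X$. Proposition 4(i), (17) and (18) give
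$$\liminf N_kf(\beta_k)\ge g_{\mathcal X}(T)-\delta(T)\ge\mathfrak f_{\mathcal X}(b)-\delta(T).$$
Bound $\mathfrak f_{\mathcal X}(b)$ below by the infimum, and let $T\to\infty$.

*Part (d).* Fix $T$ and choose $x_k$ as in (c). Given $R$, choose $x_k'\in B(o,CRr_n)$ such that the balls of radius $Rr_n$ about $x_k$ and $x_k'$ are isomorphic. Couple $W=W_n(x_k)$ and $W'=W_n(x_k')$ through this isomorphism. By (7), $\mathbb E|W-W'|\le Ce^{-cR}$.

Using $\log(1+z)\le\sqrt z$ and (16), we get
$$\mathbb E|\log W-\log W'|\le\big(\mathbb E|W-W'|\big)^{1/2}\big(\mathbb EW^{-1}+\mathbb EW'^{-1}\big)^{1/2}\le1$$
when $R=R(T)$ is large. Thus $F_n(x_k')\ge\sup_xF_n(x)-2\ge-nf(\beta_k)-Ce_\tau$.

Apply Proposition 4(iii) with $x=x_k'$, $x'=o$ and $n'=\lfloor T'N_k\rfloor$. For the limit $\mathcal X$ based at $o$, this gives
$$g_{\mathcal X}(T')\le\liminf N_kf(\beta_k)+\delta(T)+C_T/T'.$$
Let $T'\to\infty$, then $T\to\infty$, and combine with (19). ∎

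## 6. Proof of Theorem B

By [BCK], under (V) with $d_f<d_w$, the bounds (U) and (L) together are equivalent to the effective resistance estimate $R_{\rm eff}(x,y)\asymp d(x,y)^{d_w-d_f}$. Assume these bounds, and put $\bar h_m=h_m+h_{m+1}$.

By the spectral theorem, as in (8), the Dirichlet energy of $\bar h_m(x,\cdot)$ is at most $Cm^{-1-\alpha}$. Hence
$$|\bar h_m(x,y)-\bar h_m(x,y')|\le Cm^{-\alpha}\big(d(y,y')/r_m\big)^{(d_w-d_f)/2}.\tag{20}$$
Together with (8), this makes the rescaled kernels $\bar h$ asymptotically equicontinuous. As in [CH], weak convergence of the walk from a dense set of starting points then implies locally uniform convergence of these kernels.

**The gasket.** Hypotheses (V), (U) and (L) hold with $d_f=\log3/\log2$ and $d_w=\log5/\log2$ [Ba, Corollary 6.11]. Graph distance and Euclidean distance are comparable.

The edges are partitioned into elementary triangles. Summing $(\varphi(x)+\varphi(y)+\varphi(z))^2\ge0$ over these triangles shows that $P\ge-1/2$. The spectral theorem then gives $|h_{m+1}-h_m|\le Cm^{-1-\alpha}$, so $h_m$ and $\bar h_m/2$ have the same scaling limit.

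Take $N_k=5^k$ and $\iota_k(y,j)=2^{-k}y$. From each dyadic vertex, the rescaled walk converges to Brownian motion on the unbounded gasket, which has a continuous density $p_t$ with respect to $\mathcal H$. This is the theorem of Barlow and Perkins [BP], after folding their two-sided gasket by its reflection.

A unit triangle contains asymptotically $\frac32\,3^k$ rescaled vertices, and $\mu_x=4$ for $x\ne o$. So $3^{-k}\mu\to6\mathcal H$, and $(G,o,5^k)$ converges with $q=p/6$ and $\rho=24\mathcal H$. The resulting noise coefficient is $b\sqrt{24}/6=b\sqrt{2/3}$.

To check linear repetitivity, choose $j$ with $r<2^j\le2r$, and a triangle of side $2^j$ in the construction that contains $x$. If this triangle contains $o$, take $x'=x$. Otherwise another such triangle is attached at each of its three corners, and $B(x,r)$ does not reach their far corners. By symmetry, the ball then depends only on the position of $x$ within its triangle. It therefore also occurs around a point of a triangle adjacent to the one containing $o$.

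Theorem A(d) now gives
$$5^kf\big(b_k(3/5)^{k/2}\big)\to\mathfrak f(b)\qquad\text{whenever }b_k\to b>0.$$
Consequently $\mathfrak f$ is continuous and the convergence is locally uniform in $b$. Shifting $k$ gives $\mathfrak f(b\sqrt{5/3})=5\mathfrak f(b)$. Put $\Phi(u)=e^{-\nu u}\mathfrak f(e^u)$, and write $\beta=b(3/5)^{k/2}$ with $1\le b<\sqrt{5/3}$. This proves (a).

**The counterexample.** Let $\mathcal X_v$ be the space $\mathbb R\times\mathbb Z_2$, with $\rho$ equal to twice Lebesgue measure on each sheet. Let $q_t$ be the Gaussian kernel of variance $vt$ within each sheet, and zero between sheets. We use the maps
$$\iota_k(y,j)=\big((y-x_k)/\sqrt{N_k},\ y-x_k+j\bmod2\big).$$
Simple random walk on $\mathbb Z$ converges to $\mathcal X_1$. Theorems A(d) and C(b) give $\mathfrak f_{\mathcal X_1}(b)=b^4/6$. Rescaling space in (3) then gives $\mathfrak f_{\mathcal X_v}(b)=b^4/(6v)$.

Now put $\mu_{z,z+1}=1$ if $z\in[2^j,2^j+j]$ for some $j\ge1$, and $\mu_{z,z+1}=1+(-1)^z/2$ otherwise. Volume and resistance grow linearly, so (V), (U) and (L) hold with $d_f=1$ and $d_w=2$.

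Define $H(0)=0$ and $H(z+1)-H(z)=1/\mu_{z,z+1}$. Then $H(z)\sim4z/3$, and $H(S_n)$ is a martingale with bounded increments. Their conditional variance is $4/3$ at every site that does not touch a special segment.

A walk started at distance $O(\sqrt n)$ from $0$ can reach only $O(\log^2n)$ exceptional sites by time $n$. By (U), its expected time at these sites is $O(\sqrt n\log^2n)$. The martingale central limit theorem therefore gives $S$ the diffusivity $(4/3)/(4/3)^2=3/4$. By (20), $(G,0,N_k)\to\mathcal X_{3/4}$ for every sequence $N_k\to\infty$. So the right side of (2) is $2/9$.

On the other hand, let $x_k$ be the midpoint of a special segment of length at least $N_k^2$. Then $(G,x_k,N_k)\to\mathcal X_1$, and (19) gives $\limsup_{\beta\to0}\beta^{-4}f(\beta)\le1/6$. ∎

## 7. Proof of Theorem D

Here $\alpha=1$. By (8), $\sum_yP_t(x,y)^2\asymp1/t$, so $0<\chi_-\le\chi_+<\infty$. By Proposition 2(i), we may assume that the disorder is Gaussian. Fix $\epsilon\in(0,1)$.

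**Upper bound.** Let $m=\lfloor\exp\{(1-\epsilon)/(\chi_+\beta^2)\}\rfloor$. By Cauchy–Schwarz, $\mathbf EL_m\le\sup_x\mathcal R_m(x)$ for any two starting points. Hence (4) applies with $s=\beta^2$ and $\delta=\epsilon/2$. Lemma 1 gives $f(\beta)\le\log(2/\epsilon)/(2m)$. Let $\beta\to0$, and then $\epsilon\to0$.

**Lower bound.** Set
$$M=\Big\lceil\exp\frac{1+2\epsilon}{\chi_-\beta^2}\Big\rceil,\quad N=2\lceil M^{1+\epsilon}\rceil,\quad n=2N,\quad k=\lceil\log^2\beta\rceil,\quad\zeta=N\beta^{k+1}.$$
For small $\beta$ we have $kM\le N$, and $\beta^2\mathcal R_M(x)\ge1+\epsilon$ for all $x$. The quantities $(C\log N)^k$ and $\beta^{-k}$ are $N^{o(1)}$. Therefore
$$4^k\,kMN(C\log N)^{2k}=o(\zeta^2).\tag{21}$$

Let $\pi$ be supported in a cell of scale $n$ containing a point $z$. Fix $R\ge1$ and put $\Lambda=B(z,(R+2)r_n)$. All estimates below are uniform in $\pi$ and in the cell.

For space-time points $a=(s,x)$ and $a'=(t,y)$, define
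$$u(a,a')=\frac{P_{t-s}(x,y)}{\mathcal R_M(x)}\mathbf 1_{\{0<t-s\le M\}}.$$
Since $\mathcal R_M\ge1$, this is at most $P_{t-s}(x,y)$. For $\mathbf a=(a_0,\dots,a_k)$ with $a_i=(t_i,y_i)$, put
$$K(\mathbf a)=\mathbf 1_{\{1\le t_0\le N,\ y_0\in\Lambda\}}\prod_{i=1}^ku(a_{i-1},a_i),\qquad\Xi(\omega)=\sum_{\mathbf a}K(\mathbf a)\prod_{i=0}^k\omega(a_i).$$
Since $\sum_{a'}u(a,a')^2=1/\mathcal R_M(x)$ and $|\Lambda|\le C_RN$,
$$\mathbb E\,\Xi^2\le N|\Lambda|\Big(\frac{\beta^2}{1+\epsilon}\Big)^k\le C_R\,\zeta^2\beta^{-2}(1+\epsilon)^{-k}=o(\zeta^2).\tag{22}$$
Thus the event $\mathcal A=\{\Xi\ge\zeta/2\}$ has probability $o(1)$.

Write $W=\sum_QW_n(\pi,Q)$. Under $W\,d\mathbb P$, the environment has the law of $\omega+\beta\mathbf 1_S$. Here $S$ is an independent walk with initial law $\pi$, and $\mathbf 1_S$ is the indicator of its space-time graph up to time $n$. Expand
$$\Xi(\omega+\beta\mathbf 1_S)=\sum_{I\subset\{0,\dots,k\}}\Xi_I,$$
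where $I$ is the set of indices at which the factor $\beta\mathbf 1_S$ is chosen. The term $I=\emptyset$ is controlled by (22).

*The full set.* If the walk stays in $\Lambda$, this term equals $\beta^{k+1}\sum_{t=1}^NG_t$, where
$$G_t=\sum_{t=t_0<t_1<\dots<t_k}\ \prod_{i=1}^ku\big((t_{i-1},S_{t_{i-1}}),(t_i,S_{t_i})\big).$$
The normalization of $u$ and the Markov property give $\mathbf E[G_t\mid S_0,\dots,S_t]=1$. Also $0\le G_t\le(C\log N)^k$, and $G_t$ is determined by the walk up to time $t+kM$. Hence $G_t$ and $G_{t'}$ are uncorrelated when $|t-t'|\ge kM$. By (21), $N^{-1}\sum_tG_t\to1$ in probability.

*Nonempty proper subsets.* Fix $S$. Then $\mathbb E\,\Xi_I^2\le\sum K(\mathbf a)K(\mathbf a')$. The sum is over pairs with $a_i=a_i'$ for $i\notin I$, and with $a_i,a_i'$ on the graph of $S$ for $i\in I$. In particular, $\mathbf a'$ is determined by $\mathbf a$ and the time vector $\mathbf t'$. We have
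$$K(\mathbf a')\le\bar K(\mathbf t'):=\mathbf 1_{\{1\le t_0'\le N\}}\prod_{i=1}^k\frac{C\,\mathbf 1_{\{0<t_i'-t_{i-1}'\le M\}}}{t_i'-t_{i-1}'},\qquad\sum_{\mathbf t'}\bar K(\mathbf t')\le N(C\log N)^k.$$

Fix $\mathbf t'$, which fixes $t_i$ for $i\notin I$. First sum $K(\mathbf a)$ over the positions $y_i$, $i\notin I$. By Chapman–Kolmogorov and $\sum_xP_t(x,y)\le C$, the result is at most
$$C\prod_{i<j\text{ consecutive in }I}\frac C{t_j-t_i}.$$
Next sum over the times $t_i$, $i\in I$. The first of them is within $kM$ of a fixed time, so it has at most $2kM$ values. The others contribute at most $(C\log N)^k$. Therefore
$$\mathbb E\,\Xi_I^2\le CkMN(C\log N)^{2k}.$$
By (21), the sum of all these terms is $o(\zeta)$ in $L^2$.

*Conclusion.* These estimates and (7) give $\mathbb E[W\mathbf 1_{\mathcal A^c}]\le Ce^{-cR}+o(1)$. By Cauchy–Schwarz,
$$\mathbb EW^{1/2}\le\mathbb P(\mathcal A)^{1/2}+\mathbb E[W\mathbf 1_{\mathcal A^c}]^{1/2}.$$
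Since $R$ is arbitrary, $\gamma_\beta:=\sup_\pi\mathbb EW^{1/2}\to0$.

Each term $\mathbb EW_n(\pi,Q)^{1/2}$ is at most $\gamma_\beta$, and also at most $\mathbf P_\pi(S_n\in Q)^{1/2}$. So (C2) and (7) give
$$\sup_\pi\sum_Q\mathbb EW_n(\pi,Q)^{1/2}\le C\sum_{j\ge0}(j+1)^{d_f}\min\{\gamma_\beta,Ce^{-cj}\}\longrightarrow0.$$
By (9), $f(\beta)\ge1/n$ for small $\beta$. Hence
$$\liminf_{\beta\to0}\beta^2\log f(\beta)\ge-\frac{(1+\epsilon)(1+2\epsilon)}{\chi_-}.$$
Let $\epsilon\to0$. ∎
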